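\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\renewcommand{\Re}{\operatorname{Re}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\meas}{\operatorname{meas}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lions' maximal regularity problem on $L^p$ with $H^{\frac{p-1}{2}}$-regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
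We study on $L^p(\Omega)$ the evolution equation
\[
u'(t)+A(t)u(t)=f(t),\quad t\in(0,\tau],\qquad u(0)=0,
\]
where the operators $A(t)$ come from forms on $L^2(\Omega)$ with a common domain. For Dirichlet forms we determine how much regularity in time is needed for maximal regularity in $L^p$. If the semigroups are contractive on $L^1$, then maximal regularity in $L^2$ implies a weak type $(1,1)$ estimate and maximal regularity in $L^p$ for $1<p<2$, even for forms which are only measurable in $t$. If $p>2$ and the semigroups are sub-Markovian, then $H^{\frac{p-1}{2}}$-regularity in time is sufficient, and no smaller order is. In particular, Lions' theorem on symmetric $C^1$ forms holds on $L^p$ for all Dirichlet forms if and only if $p\le 3$. No heat kernel bound and no geometric assumption on $\Omega$ is used.

\vspace{.5cm}
\noindent\textbf{keywords:} Maximal regularity, non-autonomous forms, Dirichlet forms, weak type estimates, Sobolev regularity
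\end{abstract}

\section{Introduction}\label{Sec1}

Let $\Omega$ be a $\sigma$-finite measure space and $(\K,|\cdot|)$ a complex Hilbert space. We write $L^p=L^p(\Omega;\K)$ and assume that $\Hi:=L^2$, with norm $\|\cdot\|$, is separable. The main case is $\K=\C$. When $\Omega$ is a single point, $\Hi$ is an arbitrary separable Hilbert space. Let $\V$ be a Hilbert space with $\V\hookrightarrow_d\Hi\hookrightarrow_d\V'$. The sesquilinear forms $\fra(t)$, $0\le t\le\tau$, are always supposed to be measurable in $t$ and to satisfy
\begin{itemize}
\item{} [H1]: $D(\fra(t))=\V$ for all $t$,
\item{} [H2]: $|\fra(t,u,v)|\le M\|u\|_\V\|v\|_\V$,
\item{} [H3]: $\Re\fra(t,u,u)+\nu\|u\|^2\ge\delta\|u\|_\V^2$, where $\delta>0$ and $\nu\in\R$.
\end{itemize}
They define operators $\A(t)\in\Lin(\V,\V')$, whose parts in $\Hi$ are called $A(t)$. Lions \cite{Lio} showed that for $f\in L^2(0,\tau;\V')$ and $u_0\in\Hi$ the problem
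\begin{equation}\tag{P}
\left\{\begin{array}{rcl}
u'(t)+\A(t)u(t)&=&f(t),\quad t\in(0,\tau],\\
u(0)&=&u_0
\end{array}\right.
\end{equation}
has exactly one solution in $L^2(0,\tau;\V)\cap H^1(0,\tau;\V')$. This is the solution we refer to below. Put $Q=(0,\tau)\times\Omega$.

\begin{definition}\label{defMR}
Let $1<p<\infty$. We say that (P) has maximal regularity in $L^p$ if, for $u_0=0$ and all $f\in L^2(Q)\cap L^p(Q)$, the solution belongs to $W^{1,p}(0,\tau;L^p)$ and
\[
\|u'\|_{L^p(Q)}\le C\|f\|_{L^p(Q)}.
\]
The best constant is denoted by $C_p$.
\end{definition}

Lions' problem is the case $p=2$. He proved maximal regularity for symmetric forms of class $C^1$ and asked how far this can be relaxed. Ouhabaz and Spina \cite{OS} reached $C^\alpha$ with $\alpha>\frac12$, and Haak and Ouhabaz \cite{HO} a Dini condition. Dier \cite{Di} treated symmetric forms of bounded variation, and Dier and Zacher \cite{DZ} the class $H^\alpha$ with $\alpha>\frac12$. Auscher and Egert \cite{AE} gave a critical condition for divergence form operators. Achache and Ouhabaz \cite{AO} obtained the limiting order $H^{\frac12}$ under the Kato square root property and an integrability condition. On the negative side, Fackler \cite{Fa17} showed that $C^{\frac12}$ is not enough. Counterexamples in divergence form are due to Bechtel, Mooney and Veraar \cite{BMV} and, with real $C^{\frac12}$ coefficients, to Niebel \cite{Ni}. We refer to \cite{ADF} for a survey.

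Nonlinear equations and integrable data lead to exponents $p\ne2$. In the autonomous case, Lamberton \cite{La} proved that a semigroup which is bounded analytic on $L^2$ and contractive on $L^1$ and $L^\infty$ has maximal regularity in every $L^p$; see \cite{EGH} for recent explicit constants. For general semigroups the property does not pass from $L^2$ to $L^p$, see \cite{Fa14}. The non-autonomous results known to us need information that the forms do not provide. They assume a commutator condition of Acquistapace--Terreni type on $L^p$ itself, together with kernel bounds or $R$-boundedness \cite{HM,PS}, or they concern particular differential operators, such as Schr\"odinger operators \cite{OS} or operators whose coefficients have some regularity in space \cite{Fa15,BG}.

In this paper we solve Lions' problem on $L^p$ for Dirichlet forms. The answer is different on the two sides of $p=2$. For $p<2$, maximal regularity in $L^2$ is sufficient by itself as soon as the semigroups are $L^1$-contractive. Thus each of the positive results on $L^2$ quoted above extends to $1<p<2$, with a weak type estimate at $p=1$. For $p>2$ the required regularity grows linearly with $p$. We prove maximal regularity for sub-Markovian forms of class $H^{\frac{p-1}{2}}$, and we show that this order is optimal. This is the counterpart on $L^p$ of the $H^{\frac12}$ theorem of \cite{AO}, but for $p>2$ neither the Kato property nor an integrability condition is needed. We treat only equal exponents in time and space, and our optimality statements concern the class of all Dirichlet forms, not its subclasses.

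For $p<2$ we decompose $f$ by solving an obstacle problem for the parabolic operator. The underlying $L^1$ estimate goes back to Brezis and Strauss \cite{BS}. The idea of using an obstacle problem in place of the Calder\'on--Zygmund decomposition, together with the vanishing of a derivative on a zero set, comes from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms. For $p>2$ we use quadratic estimates, as in \cite{AO}, but for the parabolic operator instead of the frozen operators $A(t)$. We combine them with higher regularity in time on $L^2$, in the spirit of \cite{DZ}, and with the maximum principle.

Section \ref{sec2} contains the statements. The tools are developed in Sections \ref{sec3} and \ref{sec4}, the proofs are completed in Section \ref{sec5}, and Section \ref{sec6} is devoted to examples.

\section{Main results}\label{sec2}

We first fix the scale in which regularity is measured.

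\begin{definition}
Let $X$ be a Banach space, $I$ an interval and $\alpha=k+\rho$ with $k\in\mathbb N_0$ and $0\le\rho<1$. The space $H^\alpha(I;X)$ consists of all $B\in W^{k,2}(I;X)$ such that, in case $\rho>0$,
\[
\int_I\int_I\frac{\|B^{(k)}(t)-B^{(k)}(s)\|_X^2}{|t-s|^{1+2\rho}}\,ds\,dt<\infty .
\]
\end{definition}

We shall use one of the following assumptions. Each is required for all $t\in[0,\tau]$ and $s\ge0$.
\begin{itemize}
\item{} [H4]: $\|e^{-s(A(t)+\nu)}v\|_1\le\|v\|_1$ for $v\in L^1\cap L^2$.
\item{} [H5]: $\K=\C$, the operator $e^{-s(A(t)+\nu)}$ is positive, and it is contractive for the norm of $L^\infty$.
\end{itemize}
Symmetric forms satisfying [H5] are called \emph{symmetric Dirichlet forms}. They satisfy [H4] by duality. Replacing $u$ by $e^{-\nu t}u$ replaces $A(t)$ by $A(t)+\nu$ and preserves maximal regularity. Hence one can always take $\nu=0$.

Our first theorem involves no regularity in $t$.

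\begin{theorem}\label{thm1}
Assume [H1]-[H4] with $\nu=0$.\\
1) If (P) has maximal regularity in $L^{p_0}$ for some $p_0\in(1,\infty)$, then it has maximal regularity in $L^p$ for all $p\in(1,p_0)$. Moreover $C_p\le c\,C_{p_0}$, where $c$ depends only on $p$ and $p_0$.\\
2) Let (P) have maximal regularity in $L^2$, and let $u_0\in L^1\cap L^2$ and $f\in L^1(Q)\cap L^2(Q)$. Then $u\in H^1(\varepsilon,\tau;\Hi)$ for all $\varepsilon\in(0,\tau)$, and for $\lambda>0$
\begin{equation}\label{weak}
\meas\{(t,x)\in Q: |u'(t,x)|>\lambda\}\le\frac{2C_2}{\lambda}\big(\|u_0\|_1+\|f\|_{L^1(Q)}\big).
\end{equation}
\end{theorem}

Theorem 2.2 of \cite{AO} gives maximal regularity in $L^2$ under three conditions. First, $D((A(t)+\nu)^{1/2})=\V$ with norms equivalent uniformly in $t$ (the uniform Kato square root property). Second, $\A$ is piecewise in $H^{\frac12}(0,\tau;\Lin(\V,\V'))$. Third, for each $\varepsilon>0$ the interval $[0,\tau]$ can be cut into finitely many intervals $I$ with
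\begin{equation}\label{dini}
\sup_{t\in I}\int_I\frac{\|\A(t)-\A(s)\|^2_{\Lin(\V,\V')}}{|t-s|}\,ds<\varepsilon .
\end{equation}
Theorem \ref{thm1} therefore has the following consequence.

\begin{corollary}\label{cor1}
Assume [H1]-[H4], the uniform Kato square root property and \eqref{dini}. If $\A$ is piecewise in $H^{\frac12}(0,\tau;\Lin(\V,\V'))$, then (P) has maximal regularity in $L^p$ for $1<p\le2$.
\end{corollary}

We turn to $p>2$.

\begin{theorem}\label{thm2}
Assume [H1]-[H3] and [H5], and let $2<p<\infty$. If
\[
\A\in H^{\frac{p-1}{2}}(0,\tau;\Lin(\V,\V')),
\]
then (P) has maximal regularity in $L^p$.
\end{theorem}

The next proposition shows that these results are optimal. Its last assertion says that [H4] cannot be replaced in Theorem \ref{thm1} by contractivity on $L^r$ for some $r>1$.

\begin{proposition}\label{prop3}
There are forms satisfying [H1]-[H3] with the following properties.\\
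1) Given $p>2$: symmetric Dirichlet forms such that $\A\in C^\beta$ for all $\beta<\frac{p-1}2$ and maximal regularity in $L^p$ fails.\\
2) Symmetric Dirichlet forms such that $\A\in C^{\frac12}$ and maximal regularity in $L^p$ fails for every $p$.\\
3) Given $1<r<p<2$: forms whose semigroups are positive and contractive on $L^r$ and $L^2$, such that maximal regularity holds in $L^2$ and fails in $L^p$.
\end{proposition}

\begin{corollary}\label{cor2}
Let $1<p<\infty$ and $\alpha>0$, $\alpha\ne\frac12$. Maximal regularity in $L^p$ holds for all symmetric Dirichlet forms with [H1]-[H3] and $\A\in H^\alpha(0,\tau;\Lin(\V,\V'))$ if and only if
\[
\alpha>\tfrac12\quad\text{and}\quad p\le2\alpha+1 .
\]
For an integer $k\ge1$, it holds for all such forms of class $C^k$ if and only if $p\le 2k+1$.
\end{corollary}

\begin{proof}
If $\alpha>\frac12$, apply Theorem \ref{thm2} with the exponent $2\alpha+1$ and then Theorem \ref{thm1}. This covers $C^k\subset H^k$ as well. The converse statements follow from assertions 1) and 2) of Proposition \ref{prop3}, because $C^\beta\subset H^\alpha$ for $\beta>\alpha$.
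\end{proof}

\begin{remark}
Definition \ref{defMR} yields strong solutions in $L^p$. Suppose that $\nu=0$ and that the semigroups are $L^p$-contractive, with generators $-A_p(t)$. For a.e.\ $t$, the difference quotients $d_h$ of $u$ at $t$ converge in both $\V'$ and $L^p$. Letting $h\to0$ in $(1+A(t))^{-1}(u(t)+f(t)-d_h)$ shows that $u(t)\in D(A_p(t))$ and $u'(t)+A_p(t)u(t)=f(t)$. By density, such a solution then exists for every $f\in L^p(Q)$.
\end{remark}

\section{Preparatory lemmas}\label{sec3}

From now on $\nu=0$. For functions on $Q$ or on $\R\times\Omega$, the symbol $\|\cdot\|_r$ denotes the $L^r$-norm in both variables. We define the parabolic operator $L$ on $L^2(Q)$ by $Lu=u'+\A u$, with domain
\[
D(L)=\{u\in L^2(0,\tau;\V)\cap H^1(0,\tau;\V'):\ u(0)=0,\ u'+\A u\in L^2(Q)\}.
\]
By Lions' theorem and the energy identity, $L$ is invertible and $m$-accretive, and there is $c_0>0$ with
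\begin{equation}\label{accr}
\Re(Lu,u)\ge c_0\|u\|_2^2\qquad(u\in D(L)).
\end{equation}
Let $U(t,s)v$ be the value at time $t$ of the solution of the homogeneous equation which equals $v$ at time $s$.

\begin{lemma}\label{lemL}
Let $\varepsilon>0$. Under [H4], the operators $U(t,s)$ and $(1+\varepsilon L)^{-1}$ are contractive for the $L^1$-norms. Under [H5], the operator $(1+\varepsilon L)^{-1}$ is positive and contractive for the $L^\infty$-norm, and $L^{-1}$ is bounded for this norm.
\end{lemma}

\begin{proof}
A closed convex subset of $\Hi$ which is invariant under all the semigroups $e^{-sA(t)}$ is invariant under $U(t,s)$. This is the theorem of Arendt, Dier and Ouhabaz \cite{ADO}, combined with the invariance criterion \cite[Theorem 2.2]{Ou}. We apply it to the sets $\{\|v\|_1\le1\}$, $\{v\ge0\}$ and $\{\|v\|_\infty\le1\}$. The assertions then follow from Duhamel's formula
\[
(\lambda+L)^{-1}f(t)=\int_0^te^{-\lambda(t-s)}U(t,s)f(s)\,ds\qquad(\lambda\ge0).\qedhere
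\]
\end{proof}

The following quadratic estimate needs no regularity in time.

\begin{lemma}\label{lemQ}
Assume [H5]. Let $\varphi$ be a rational function which has its poles in $(-\infty,0)$ and vanishes at $0$ and $\infty$. Then the operators $\varphi(2^{-k}L)$ are uniformly bounded for the $L^\infty$-norm. For $2\le r<\infty$ and $f\in L^2(Q)\cap L^r(Q)$,
\[
\Big\|\Big(\sum_{k\ge1}|\varphi(2^{-k}L)f|^2\Big)^{\frac12}\Big\|_r\le C\|f\|_r .
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lemL} by partial fractions. The same lemma shows that $e^{-sL}$ induces a strongly continuous semigroup of positive contractions on $L^r(Q)$. The negative generator of such a semigroup has a bounded $H^\infty$-calculus on every sector $|\arg z|<\omega$ with $\omega>\frac\pi2$; see \cite{HP} or \cite[Section 10.7]{HNVW}. The finite sums $\sum_k\pm\varphi(2^{-k}z)$ are uniformly bounded for $|\arg z|<\frac{3\pi}4$. Khintchine's inequality gives the estimate.
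\end{proof}

Next we collect some facts on Sobolev spaces. Reflection of high order at $0$ and $\tau$, followed by a cut-off, defines an extension operator $\E$ acting in the variable $t$. For any Banach space $X$, it is bounded from $L^r(0,\tau;X)$ to $L^r(\R;X)$ for $1\le r\le\infty$, and from $H^\beta(0,\tau;X)$ to $H^\beta(\R;X)$ for $\beta$ up to any order fixed in advance. If $X$ is a Hilbert space, $H^\beta(\R;X)$ is the usual space defined by the Fourier transform, and these spaces form an interpolation scale.

\begin{lemma}\label{lemS}
Let $\alpha>\frac12$, let $X,Y$ be Banach spaces and $B\in H^\alpha(\R;\Lin(X,Y))$. Let $\varrho\in C_c^\infty(\R)$ satisfy $\int\varrho=1$ and $\int t^j\varrho(t)\,dt=0$ for all integers $1\le j\le\alpha$. The following estimates hold with constants depending only on $\alpha$ and $\varrho$.\\
1) $\|B\|_\infty\le C\|B\|_{H^\alpha}$, and $\|Bu\|_{H^\alpha(\R;Y)}\le C\|B\|_{H^\alpha}\|u\|_{H^\alpha(\R;X)}$.\\
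2) If $B_\lambda=B(\cdot/\lambda)$, then $\|B_\lambda-\varrho*B_\lambda\|_{H^\alpha}\le C\lambda^{\frac12-\alpha}\|B\|_{H^\alpha}$.
\end{lemma}

\begin{proof}
Write $\alpha=k+\rho$. Functions in $H^\beta$, $\beta>\frac12$, are bounded and H\"older continuous of every order $\gamma<\min(1,\beta-\frac12)$; see \cite{Si}. If $k=0$, the product estimate follows by taking differences. If $k\ge1$, we use Leibniz' rule. In each term $B^{(i)}u^{(j)}$ with $i+j\le k$, one factor lies in $H^{1+\rho}$, so it is bounded and H\"older continuous of an order larger than $\rho$. The other factor lies in $H^\rho$. Hence the product lies in $H^\rho$, and 1) follows.

Let $[B]_\alpha$ be $\|B^{(k)}\|_{L^2}$ if $\rho=0$, and the seminorm of order $\rho$ of $B^{(k)}$ otherwise. For $h$ in a bounded set we have $\|B^{(k)}(\cdot-h)-B^{(k)}\|_{L^2}\le C[B]_\alpha$. Taylor's formula and the moment conditions give $\|(B-\varrho*B)^{(j)}\|_{L^2}\le C[B]_\alpha$ for $j\le k$. Also $[B-\varrho*B]_\alpha\le C[B]_\alpha$. Now apply these bounds to $B_\lambda$ and use $[B_\lambda]_\alpha=\lambda^{\frac12-\alpha}[B]_\alpha$.
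\end{proof}

The last lemma of this section is what allows us to reach the limiting order $\frac{p-1}2$. Its proof is the interpolation argument of Fefferman and Stein \cite{FS}, carried out in the variable $t$ alone.

\begin{lemma}\label{lemI}
Let $\K=\C$, $\sigma>1$ and $p=2\sigma$. Let $F:L^2(Q)\to H^\sigma(\R;\Hi)$ be linear with norm at most $M_2$. Suppose that $\|Ff\|_\infty\le M_\infty\|f\|_\infty$ for $f\in L^2(Q)\cap L^\infty(Q)$. Then
\[
\|\partial_tFf\|_p\le C\,M_2^{\frac1\sigma}M_\infty^{1-\frac1\sigma}\|f\|_p\qquad(f\in L^2(Q)\cap L^p(Q)),
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Put $D=(1-\partial_t^2)^{\frac12}$, and let $g^\#$ be the sharp maximal function of $g$ with respect to $t$. The Mikhlin multiplier $D^{iy}$ maps $L^2(\R)\cap L^\infty(\R)$ into $BMO(\R)$, with a bound which is polynomial in $y$. Using this and the Hardy--Littlewood maximal theorem, we get
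\[
\|(D^{iy}Ff)^\#\|_\infty\le C(1+|y|)^cM_\infty\|f\|_\infty,\qquad
\|(D^{\sigma+iy}Ff)^\#\|_2\le CM_2\|f\|_2 .
\]
Fix intervals $I_1,\dots,I_n$, and let $g_{I_j}(x)$ be the mean of $g(\cdot,x)$ over $I_j$. Set
\[
\Lambda g(t,x)=\Big(\mathbf 1_{I_j}(t)\,\big(g(\cdot,x)-g_{I_j}(x)\big)\Big)_{j\le n}.
\]
We regard this as an element of the $\ell^\infty$-sum of the spaces $L^1(I_j,ds/|I_j|)$. The map $\Lambda$ is linear, and the norm of $\Lambda g(t,x)$ is the sharp maximal function computed with these intervals only. Stein's interpolation theorem applies to the analytic family $\Lambda D^zF$, $0\le\Re z\le\sigma$. At $z=1$ it gives an $L^p$-bound independent of the intervals. Exhausting the intervals with rational endpoints, we find for simple $f$
\[
\|(DFf)^\#\|_p\le CM_2^{\frac1\sigma}M_\infty^{1-\frac1\sigma}\|f\|_p .
\]
For a.e.\ $x$ the function $g=DFf(\cdot,x)$ is in $L^2(\R)$, so that $\|g\|_{L^p(\R)}\le C\|g^\#\|_{L^p(\R)}$ by \cite[Theorem 5]{FS}. We integrate in $x$ and use the boundedness of $\partial_tD^{-1}$ on $L^p(\R)$. General $f$ are reached by density.
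\end{proof}

\section{Key estimates}\label{sec4}

Each of the two theorems rests on one proposition. The first one replaces the Calder\'on--Zygmund decomposition.

\begin{proposition}\label{propD}
Assume [H1]-[H4]. Let $f\in L^1(Q)\cap L^2(Q)$ and $\kappa>0$. Then $f=g+Lh$ with $h\in D(L)$ and
\[
\|g\|_\infty\le\kappa,\qquad\|g\|_1\le\|f\|_1,\qquad\meas\{h\ne0\}\le\frac{\|f\|_1}{\kappa}.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection of $\K$ onto the closed ball of radius $\kappa$ centred at $0$. We let it act pointwise on functions. The map $y\mapsto y-\Pi y$ is $1$-Lipschitz on $L^2(Q)$, and $\|(1+\varepsilon L)^{-1}\|<1$ by \eqref{accr}. Hence for each $\varepsilon>0$ there is $y\in D(L)$ with
\begin{equation}\label{fix}
y=(1+\varepsilon L)^{-1}(f+y-\Pi y).
\end{equation}
Put $g_\varepsilon=\Pi y$, $h_\varepsilon=\varepsilon y$ and $z_\varepsilon=\varepsilon(y-\Pi y)$. Then
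\[
f=g_\varepsilon+Lh_\varepsilon,\qquad h_\varepsilon=z_\varepsilon+\varepsilon g_\varepsilon,\qquad|g_\varepsilon|\le\kappa,
\]
and $g_\varepsilon=\kappa z_\varepsilon/|z_\varepsilon|$ wherever $z_\varepsilon\ne0$.

The function $y-\Pi y$ is integrable, since $|y-\Pi y|\le|y|^2/\kappa$. Moreover $|y|=|\Pi y|+|y-\Pi y|$. By \eqref{fix} and Lemma \ref{lemL},
\[
\|\Pi y\|_1+\|y-\Pi y\|_1=\|y\|_1\le\|f\|_1+\|y-\Pi y\|_1 .
\]
Therefore
\begin{equation}\label{geps}
\|g_\varepsilon\|_1\le\|f\|_1,\qquad\|g_\varepsilon\|_2^2\le\kappa\|f\|_1,\qquad\meas\{z_\varepsilon\ne0\}\le\|f\|_1/\kappa .
\end{equation}

It remains to let $\varepsilon\to0$. Let $\eta>0$. We have $\Re(g_\varepsilon-g_\eta,z_\varepsilon)_\K\ge0$ pointwise, because $(g_\varepsilon,z_\varepsilon)_\K=\kappa|z_\varepsilon|$ and $|g_\eta|\le\kappa$. The same holds with $\varepsilon$ and $\eta$ exchanged. Using \eqref{accr} and \eqref{geps} we obtain
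\begin{align*}
c_0\|h_\varepsilon-h_\eta\|_2^2&\le-\Re(g_\varepsilon-g_\eta,h_\varepsilon-h_\eta)\\
&\le-\Re(g_\varepsilon-g_\eta,\varepsilon g_\varepsilon-\eta g_\eta)\le2(\varepsilon+\eta)\kappa\|f\|_1 .
\end{align*}
So $h_\varepsilon$ and $z_\varepsilon$ converge in $L^2(Q)$ to the same limit $h$. Along a sequence $\varepsilon\to0$, we have $z_\varepsilon\to h$ a.e.\ and $g_\varepsilon\to g$ weakly in $L^2(Q)$. Then $h=L^{-1}(f-g)$. The bounds on $g$ hold because they define closed convex sets. The bound on $\meas\{h\ne0\}$ follows from \eqref{geps} and Fatou's lemma.
\end{proof}

The second proposition is a statement on Hilbert spaces. It splits a high power of the resolvent into a smooth part and a rough part. The estimate for the rough part is better, by the factor $\lambda^{1-\sigma}$, than scaling alone would suggest.

\begin{proposition}\label{propR}
Assume [H1]-[H3] and $\A\in H^\alpha(0,\tau;\Lin(\V,\V'))$ with $\alpha>\frac12$. Let $\sigma=\alpha+\frac12$ and let $N\ge2\sigma+2$ be an integer. There is a constant $C$ such that for all $\lambda\ge1$ and $f\in L^2(Q)$ we can write $(1+L/\lambda)^{-N}f=v+w$ with
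\[
\|v\|_{H^{\sigma+1}(0,\tau;\Hi)}\le C\lambda^{\sigma+1}\|f\|_2,\qquad\|w\|_{H^\sigma(0,\tau;\Hi)}\le C\lambda\|f\|_2 .
\]
\end{proposition}

\begin{proof}
It is enough to consider $\lambda\ge\lambda_0$, with $\lambda_0$ as large as we wish. Indeed, $(1+L/\lambda_0)(1+L/\lambda)^{-1}$ is a contraction for $\lambda\le\lambda_0$.

\emph{Extension and scaling.} The function $\E\A$ is continuous. It is thus coercive with constant $\delta/2$ in a neighbourhood of $[0,\tau]$. Choose a smooth function $0\le\zeta\le1$ supported in this neighbourhood and equal to $1$ on $[0,\tau]$. We extend $\A$ to $\R$ as $\A(0)+B$, where
\[
B=\zeta\,(\E\A-\A(0))\in H^\alpha(\R;\Lin(\V,\V')).
\]
This extension is uniformly bounded and coercive.

Let $\V_\lambda$ be the space $\V$ with the norm $(\|v\|^2+\lambda^{-1}\|v\|_\V^2)^{1/2}$. Then $\Hi\hookrightarrow\V_\lambda'$ with norm at most $1$, and $\|\lambda^{-1}T\|_{\Lin(\V_\lambda,\V_\lambda')}\le\|T\|_{\Lin(\V,\V')}$. The family
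\[
\A_\lambda(t)=1+\lambda^{-1}\big(\A(0)+B(t/\lambda)\big)
\]
is bounded and coercive on $\V_\lambda$. Here and below, all constants are independent of $\lambda$. By Lions' theorem on the line, $\partial_t+\A_\lambda$ is an isomorphism from $L^2(\R;\V_\lambda)\cap H^1(\R;\V_\lambda')$ onto $L^2(\R;\V'_\lambda)$. Call its inverse $G$. By the energy identity, $G$ is causal. Hence, if $f$ is extended by zero and $f_\lambda=f(\cdot/\lambda)$,
\begin{equation}\label{scal}
\big((1+L/\lambda)^{-N}f\big)(t)=(G^Nf_\lambda)(\lambda t)\qquad(0<t<\tau).
\end{equation}

\emph{Smoothing the forms.} With the notation of Lemma \ref{lemS}, put
\[
\A^\sharp=\lambda^{-1}(B_\lambda-\varrho*B_\lambda),\qquad\A^\flat=\A_\lambda-\A^\sharp .
\]
Note that $\frac12-\alpha=1-\sigma<0$. By Lemma \ref{lemS} and interpolation between the orders $0$ and $\alpha$,
\begin{equation}\label{small}
\|\A^\sharp\|_\infty+\|\A^\sharp\|_{H^\rho(\R;\V_\lambda)\to H^\rho(\R;\V_\lambda')}\le C\lambda^{1-\sigma}\qquad(0\le\rho\le\alpha).
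\end{equation}
In particular, $\A^\flat$ is uniformly coercive for large $\lambda$. Each of its derivatives is bounded in $\Lin(\V_\lambda,\V_\lambda')$, uniformly in $t$ and $\lambda$. Let $G_\flat=(\partial_t+\A^\flat)^{-1}$. For every $\rho\ge0$,
\begin{equation}\label{flat}
G_\flat:\ H^\rho(\R;\V_\lambda')\to H^\rho(\R;\V_\lambda)\cap H^{\rho+1}(\R;\V_\lambda')\hookrightarrow H^{\rho+\frac12}(\R;\Hi).
\end{equation}
For integers $\rho$ this follows by taking difference quotients in the equation, and for other $\rho$ by interpolation. The embedding comes from the inequality $\|\hat u(\xi)\|^2\le\|\hat u(\xi)\|_{\V_\lambda}\|\hat u(\xi)\|_{\V_\lambda'}$.

\emph{Conclusion.} Let $0\le\rho\le\alpha$ and let $\lambda$ be large. By \eqref{small} and \eqref{flat}, the operator $1+\A^\sharp G_\flat$ is inverted on $H^\rho(\R;\V_\lambda')$ by a Neumann series. We have
\[
G=G_\flat(1+\A^\sharp G_\flat)^{-1},\qquad G-G_\flat=-G_\flat\A^\sharp G_\flat(1+\A^\sharp G_\flat)^{-1}.
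\]
Thus each of $G_\flat$, $G$ and $\lambda^{\sigma-1}(G-G_\flat)$ is bounded from $H^\rho(\R;\Hi)$ to $H^{\rho+\frac12}(\R;\Hi)$ for $0\le\rho\le\alpha$. In the identity
\[
G^N-G_\flat^N=\sum_{j=0}^{N-1}G^j(G-G_\flat)G_\flat^{N-1-j},
\]
every factor gains half a derivative until the order $\sigma$ is reached. It follows that $G^N-G_\flat^N$ maps $L^2(\R;\Hi)$ into $H^\sigma(\R;\Hi)$ with norm at most $C\lambda^{1-\sigma}$. By \eqref{flat}, $G_\flat^N$ maps $L^2(\R;\Hi)$ boundedly into $H^{\sigma+1}(\R;\Hi)$. We set
\[
v(t)=(G_\flat^Nf_\lambda)(\lambda t),\qquad w(t)=\big((G^N-G_\flat^N)f_\lambda\big)(\lambda t).
\]
The proposition follows from \eqref{scal}, since $\|f_\lambda\|_2=\lambda^{\frac12}\|f\|_2$ and $\|g(\lambda\,\cdot)\|_{H^\beta}\le C\lambda^{\beta-\frac12}\|g\|_{H^\beta}$ for $\lambda\ge1$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}]
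Suppose that (P) has maximal regularity in $L^{p_0}$, and write $Tf=\partial_tL^{-1}f$. Let $f$ belong to $L^1(Q)\cap L^2(Q)\cap L^{p_0}(Q)$ and let $\lambda>0$. We apply Proposition \ref{propD} with $\kappa=\lambda/C_{p_0}$. The function $g$ lies in $L^1(Q)\cap L^\infty(Q)$. Hence $h=L^{-1}(f-g)$ lies in $W^{1,p_0}(0,\tau;L^{p_0})$, and
\[
Tf=Tg+h' .
\]

We claim that $h'=0$ a.e.\ outside the set $Z=\{h\ne0\}$. The quotient $\eta^{-1}(h(t+\eta,x)-h(t,x))$ converges to $h'$ in measure as $\eta\downarrow0$. Outside $Z$ it vanishes unless $(t+\eta,x)\in Z$. The set of such exceptional points has measure at most $\|\mathbf 1_Z(\cdot+\eta,\cdot)-\mathbf 1_Z\|_1$. This tends to $0$ because $Z$ has finite measure, and the claim is proved.

Since $\|g\|_{p_0}^{p_0}\le\kappa^{p_0-1}\|f\|_1$, we conclude that
\begin{equation}\label{w11}
\meas\{|Tf|>\lambda\}\le\meas Z+\frac{C_{p_0}^{p_0}\|g\|_{p_0}^{p_0}}{\lambda^{p_0}}\le\frac{2C_{p_0}}{\lambda}\|f\|_1 .
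\end{equation}
Marcinkiewicz' theorem, applied to $T/C_{p_0}$, gives $\|Tf\|_p\le c\,C_{p_0}\|f\|_p$ for $1<p<p_0$ and $f\in L^1(Q)\cap L^\infty(Q)$. Approximating $f$ in $L^2(Q)$ and $L^p(Q)$ simultaneously, we obtain 1).

For 2), let $\zeta_n(t)=\min(nt,1)$ and $f_n=f+\zeta_n'\,U(\cdot,0)u_0$. Then
\[
L^{-1}f_n=L^{-1}f+\zeta_nU(\cdot,0)u_0,
\]
and this function coincides with $u$ on $(\frac1n,\tau)$. By Lemma \ref{lemL}, $\|f_n\|_1\le\|f\|_1+\|u_0\|_1$. We apply \eqref{w11} to $f_n$ with $p_0=2$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\sigma=\frac p2>1$ and fix an integer $N\ge2\sigma+2$. Proposition \ref{propR} applies with $\alpha=\frac{p-1}2$. Let $f\in L^2(Q)\cap L^p(Q)$.

\emph{Step 1: decomposition of $L^{-1}$.} Put $R_k=(1+2^{-k}L)^{-1}$ and $q(x)=(N+1)x^N-Nx^{N+1}$. Since $q(1)=1$ and $q'(1)=0$, the rational functions
\[
\psi(z)=\frac1z\Big[q\Big(\frac1{1+z}\Big)-q\Big(\frac1{1+2z}\Big)\Big],\qquad\varphi(z)=(1+z)^N\psi(z)
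\]
vanish at $0$ and at $\infty$. Their poles lie in $\{-1,-\frac12\}$. Define
\[
\Phi_0=L^{-1}(N+1-NR_0),\qquad\Phi_k=\varphi(2^{-k}L)\quad(k\ge1).
\]
For $k\ge1$ we have $2^{-k}R_k^N\Phi_k=2^{-k}\psi(2^{-k}L)=L^{-1}(q(R_k)-q(R_{k-1}))$. As $q(R_k)\to1$ strongly,
\begin{equation}\label{dec}
\E L^{-1}f=\sum_{k\ge0}2^{-k}u_k\quad\text{in }L^2(\R\times\Omega),\qquad u_k:=\E R_k^N\Phi_kf .
\end{equation}
By Lemmas \ref{lemL} and \ref{lemQ}, the maps $f\mapsto u_k$ are uniformly bounded for the $L^\infty$-norm. The same lemmas give, for $2\le r<\infty$,
\begin{equation}\label{sq}
\Big\|\Big(\sum_k|u_k|^2\Big)^{\frac12}\Big\|_r\le C\|f\|_r,\qquad\sum_k\|\Phi_kf\|_2^2\le C\|f\|_2^2 .
\end{equation}
By Proposition \ref{propR}, $u_k=v_k+w_k$ with
\begin{equation}\label{vw}
\|v_k\|_{H^{\sigma+1}(\R;\Hi)}\le C2^{k(\sigma+1)}\|\Phi_kf\|_2,\qquad\|w_k\|_{H^\sigma(\R;\Hi)}\le C2^k\|\Phi_kf\|_2 .
\end{equation}

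We shall estimate in $L^p$ the time derivative of a partial sum of \eqref{dec}, with a constant independent of the number of terms. This proves the theorem, by weak compactness. So all sums over $k$ below are finite.

Let $\chi\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. Let $S_n$ be the Fourier multiplier in $t$ with symbol $\chi(2^{-n}\xi)$, and put $\Delta_0=S_0$ and $\Delta_n=S_n-S_{n-1}$ for $n\ge1$. We cut $u_k$ at the frequency $2^{n(k)}$, where $n(k)=\lfloor\sigma k\rfloor$.

\emph{Step 2: high frequencies.} Put $F_kf=(1-S_{n(k)})u_k$. The operators $F_k$ are uniformly bounded for the $L^\infty$-norm. By \eqref{vw},
\[
\|F_kf\|_{H^\sigma(\R;\Hi)}\le C2^{-n(k)}\|v_k\|_{H^{\sigma+1}(\R;\Hi)}+C\|w_k\|_{H^\sigma(\R;\Hi)}\le C2^k\|f\|_2 .
\]
Lemma \ref{lemI} gives $\|\partial_tF_kf\|_p\le C2^{k/\sigma}\|f\|_p$. Since $\sigma>1$,
\[
\sum_k2^{-k}\|\partial_tF_kf\|_p\le C\|f\|_p .
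\]

\emph{Step 3: low frequencies.} Put $\widetilde\Delta_n=2^{-n}\partial_t\Delta_n$. Grouping the terms according to $m=n-k$, we write
\[
\sum_k2^{-k}\partial_tS_{n(k)}u_k=\sum_{m\in\mathbb Z}2^mT_mf,\qquad T_mf=\sum_{k:\ 0\le k+m\le n(k)}\widetilde\Delta_{k+m}u_k .
\]
The Littlewood--Paley inequality in the variable $t$, in its dual form, states that $\|\sum_n\widetilde\Delta_ng_n\|_r\le C\|(\sum_n|g_n|^2)^{1/2}\|_r$. Together with \eqref{sq} it gives
\begin{equation}\label{Tr}
\|T_mf\|_r\le C\|f\|_r\qquad(2\le r<\infty),
\end{equation}
uniformly in $m$. Taking $r=p$ settles the sum over $m\le0$.

Let $m\ge1$. The indices $k$ which occur in $T_m$ satisfy $m\le(\sigma-1)k$. For these, \eqref{vw} yields
\begin{align*}
\|\widetilde\Delta_{k+m}u_k\|_2&\le C\big(2^{-m(\sigma+1)}+2^{-m\sigma}2^{-(\sigma-1)k}\big)\|\Phi_kf\|_2\\
&\le C2^{-m(\sigma+1)}\|\Phi_kf\|_2 .
\end{align*}
The Fourier supports of these functions have bounded overlap. By \eqref{sq} we therefore have $\|T_mf\|_2\le C2^{-m(\sigma+1)}\|f\|_2$. We interpolate this with \eqref{Tr} for some $r>p$ and find
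\[
\|T_mf\|_p\le C2^{-m\theta(\sigma+1)}\|f\|_p,\qquad\text{where }\ \frac1p=\frac\theta2+\frac{1-\theta}r .
\]
As $r\to\infty$ we have $\theta\to\frac1\sigma$. We can thus fix $r$ such that $\theta(\sigma+1)>1$. Then $\sum_{m\ge1}2^m\|T_mf\|_p\le C\|f\|_p$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
As in \cite{Fa17}, each example comes with an explicit solution. In 1) and 3) we use, for $k\ge1$,
\[
\lambda_k=2^k,\qquad\phi_k(t)=\tfrac12\sin\lambda_kt,\qquad y_k(t)=\tfrac14(\sin\lambda_kt-\cos\lambda_kt).
\]
These functions satisfy
\begin{equation}\label{ode}
y_k'+\lambda_ky_k=\lambda_k\phi_k,\qquad\int_0^\tau|ty_k'(t)|^p\,dt\ge c\lambda_k^p\quad\text{for large }k .
\end{equation}
Note also that a series $\sum_k\phi_k(t)\frb_k$ of forms with $\|\frb_k\|\le C\lambda_k^{-\alpha}$ is of class $C^\beta$ for every $\beta<\alpha$.

\medskip
1) Let $\Omega=\{+,-\}\cup\{1,2,\dots\}$. The points $\pm$ have mass $1$, and the point $k$ has mass $m_k=\lambda_k^{-p}$. Put $c_k=m_k\lambda_k$. Let $\V$ be the space defined by the norm $(|u_+|^2+|u_-|^2+\sum_kc_k|u_k|^2)^{1/2}$, and set
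\[
\fra(t,u,v)=(u,v)+\sum_{k\ge1}\sum_\pm\frac{c_k}2\big(1\pm\phi_k(t)\big)(u_k-u_\pm)\overline{(v_k-v_\pm)} .
\]
These are symmetric Dirichlet forms. They satisfy [H1]-[H3] because $\sum_kc_k<\infty$. In the coefficient of $\phi_k(t)$ the terms $u_k\overline{v_k}$ cancel, and what remains is
\[
\frb_k(u,v)=\frac{c_k}2\Big[u_+\overline{v_+}-u_-\overline{v_-}-(u_+-u_-)\overline{v_k}-u_k\overline{(v_+-v_-)}\Big].
\]
Its norm on $\V\times\V$ is at most $Cc_k^{1/2}=C\lambda_k^{-\frac{p-1}2}$. Hence $\A$ has the stated regularity.

Let $z_\pm=\pm1$ and $z_k=y_k(t)$. Since $\sum_kc_k<\infty$, the function $z$ is bounded in $\V$ and $z'$ is bounded in $\V'$. By \eqref{ode}, $z'+\A z$ equals $y_k$ at the point $k$. It is also bounded at the points $\pm$. So $u=tz$ solves (P) with $u_0=0$ and a bounded function $f$, and $\Omega$ has finite measure. But $u'=z+tz'$ is not in $L^p(Q)$, because $z$ is bounded and $\|tz'\|_p^p=\infty$ by \eqref{ode} and $\sum_km_k\lambda_k^p=\infty$.

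\medskip
2) This is a variant of Niebel's lacunary construction \cite{Ni} for $p=2$. Let $\Omega=(0,1)$ and $\V=H^1_0(0,1)$. Choose real functions $\chi,\omega\in C_c^\infty(0,1)$ such that $\chi\ge0$, $\chi\ne0$ and $\omega'=1$ on the support of $\chi$. Put
\[
\theta_k=2^kx+4^kt,\qquad W=\varepsilon\chi(x)\sum_{k\ge1}8^{-k}\cos\theta_k,\qquad a=\frac{1+W_t}{1+W_{xx}} .
\]
The functions $W_t$ and $W_{xx}$ are bounded by $C\varepsilon$. They are $\frac12$-H\"older continuous in $t$ uniformly in $x$, since $\sum_k2^{-k}\min(1,4^kh)\le Ch^{1/2}$. For small $\varepsilon$, the forms $\int_0^1a(t,x)u_x\overline{v_x}\,dx$ are therefore symmetric Dirichlet forms of class $C^{\frac12}$.

The function $z=\omega+W_x$ satisfies $az_x=\omega'+W_t$. Thus $z_t-(az_x)_x=-\omega''$. Moreover $z$ is bounded in $\V$, and $z_t=(W_t)_x$ is bounded in $\V'$. Hence $u=tz$ solves (P) with $u_0=0$ and the bounded function $f=z-t\omega''$. Up to a bounded function, $u'$ is the distribution
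\[
-\varepsilon t\chi(x)\sum_j\cos\theta_j .
\]
Take $\eta\in C_c^\infty(Q)$ with $\int t\chi\eta\ne0$. The value of this distribution at $\eta e^{-i\theta_k}$ tends to $-\frac\varepsilon2\int t\chi\eta\neq0$ as $k\to\infty$. By the Riemann--Lebesgue lemma, $u'$ is not even integrable on $Q$.

\medskip
3) Choose $\gamma>1$ with $(\gamma-1)(p-r)<r-1$, and put $a_k=\lambda_k^{-\gamma}$. Let $\Omega=\{0,1,2,\dots\}$ with masses $m_0=1$ and $m_k=(\lambda_ka_k)^{-p}$. With $c_k=m_k\lambda_k$ we have
\[
\sum_{k\ge1}c_ka_k^r<\infty,\qquad c_ka_k^2=\lambda_k^{-2\alpha},\quad\text{where }2\alpha=1+(\gamma-1)(2-p)>1 .
\]
Let $\V$ be defined by the norm $(|u_0|^2+\sum_{k\ge1}c_k|u_k|^2)^{1/2}$, and set
\[
\fra(t,u,v)=\kappa u_0\overline{v_0}+\sum_{k\ge1}c_k\Big(u_k-a_k\big(\tfrac12+\phi_k(t)\big)u_0\Big)\overline{v_k},\qquad\kappa=1+\sum_{k\ge1}c_ka_k^r .
\]
By Young's inequality, [H1]-[H3] hold with $\nu=0$. For frozen $t$, the semigroup solves a triangular system with nonnegative coupling, so it is positive. The first $n+1$ coordinates form a closed system. Along its solutions, the derivative of $\frac1r\sum_{k\le n}m_k|u_k|^r$ is at most
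\[
-\kappa|u_0|^r+\sum_{1\le k\le n}c_k\big(a_k|u_0||u_k|^{r-1}-|u_k|^r\big)\le0,
\]
again by Young's inequality. Hence the semigroups are contractive on $L^r$.

The coefficient of $\phi_k(t)$ has norm $c_k^{1/2}a_k=\lambda_k^{-\alpha}$. So $\A\in C^\beta$ for some $\beta>\frac12$, and maximal regularity in $L^2$ holds by \cite{OS}. Let $z_0=1$ and $z_k=a_k(\frac12+y_k)$. Then $z$ is bounded in $\V\cap L^p$, $z'$ is bounded in $\V'$, and $z'+\A z=\kappa\mathbf 1_{\{0\}}$ by \eqref{ode}. The function $u=tz$ solves (P) with zero initial value and $f\in L^2(Q)\cap L^p(Q)$. However $u'\notin L^p(Q)$, since $\sum_km_k(\lambda_ka_k)^p=\infty$.
\end{proof}

\section{Applications}\label{sec6}

We end with some situations covered by the results above.

\medskip
\noindent{\it -- Elliptic operators on arbitrary open sets.} Let $\Omega\subset\R^d$ be open and let $\V$ be $H^1_0(\Omega)$ or $H^1(\Omega)$. Consider
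\[
\fra(t,u,v)=\int_\Omega C(t,x)\nabla u\cdot\overline{\nabla v}\,dx,
\]
where the matrix $C$ is real, bounded, measurable and uniformly elliptic. Both [H4] and [H5] hold, see \cite[Chapter 4]{Ou}. For Neumann boundary conditions, Gaussian bounds fail in this generality. Theorem \ref{thm1} gives maximal regularity in $L^p$ for $1<p\le2$, and a weak type $(1,1)$ estimate, in each of the following cases.
\begin{itemize}
\item $C$ is symmetric, and as a function with values in $L^\infty(\Omega)$ it is piecewise $H^{\frac12}$ and H\"older continuous of some positive order \cite{AO}.
\item $C$ is symmetric and of bounded variation with values in $L^\infty(\Omega)$ \cite{Di}.
\item $C$ satisfies the condition of \cite{AE}: for a.e.\ $x$ and all intervals $I\subset[0,\tau]$,
\[
\int_I\int_I\frac{|C(t,x)-C(s,x)|^2}{|t-s|^2}\,ds\,dt\le M|I| .
\]
\end{itemize}
If $C\in H^\alpha(0,\tau;L^\infty(\Omega))$ with $\alpha>\frac12$, then Theorems \ref{thm2} and \ref{thm1} give maximal regularity for $1<p\le2\alpha+1$, without symmetry. None of these statements requires regularity in $x$.

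\medskip
\noindent{\it -- Robin boundary conditions.} Let $\Omega$ be a bounded Lipschitz domain and $\V=H^1(\Omega)$. Let $\beta\ge0$ be bounded on $[0,\tau]\times\partial\Omega$ and set
\[
\fra(t,u,v)=\int_\Omega\nabla u\cdot\overline{\nabla v}\,dx+\int_{\partial\Omega}\beta(t,\cdot)\,u\overline v\,dS .
\]
These are symmetric Dirichlet forms. It is proved in \cite[Section 6]{AO} that maximal regularity holds in $L^2$ if $\beta\in H^\gamma(0,\tau;L^\infty(\partial\Omega))$ for some $\gamma>\frac14$. By Theorem \ref{thm1}, the same assumption suffices for all $p\in(1,2]$.

\medskip
\noindent{\it -- Dirichlet-to-Neumann operators.} Let $O$ be a bounded Lipschitz domain, $\Omega=\partial O$ and $\V=H^{\frac12}(\partial O)$. Let $C(t,x)$ be a real, symmetric, bounded and uniformly elliptic matrix on $O$. Define a symmetric form by
\[
\fra(t,v,v)=\min\Big\{\int_OC(t,x)\nabla w\cdot\overline{\nabla w}\,dx:\ w\in H^1(O),\ w|_{\partial O}=v\Big\}.
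\]
Truncation of $w$ shows that it is a Dirichlet form. The operator $\A(t)$ is obtained from $C(t,\cdot)$ by products and by solving a Dirichlet problem. It is therefore of class $C^k$ when $C\in C^k([0,\tau];L^\infty(O))$. For $k\ge1$, Corollary \ref{cor2} gives maximal regularity in $L^p(\partial O)$ for $1<p\le2k+1$. If $C$ is smooth in $t$ with values in $L^\infty(O)$, all $p\in(1,\infty)$ are allowed.

\medskip
\noindent{\it -- Abstract forms.} If $\Omega$ is a point and $\K=\Hi$, then [H4] follows from [H3]. Theorem \ref{thm1} then applies to every non-autonomous form on every separable Hilbert space. Maximal regularity in $L^2(0,\tau;\Hi)$ always implies maximal regularity in $L^p(0,\tau;\Hi)$ for $1<p<2$.

\end{document}
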